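\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Reg}{\mathrm{Reg}}

\title{On signal detection and minimax regret for low rank bandit problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $M$ linear bandit problems in dimension $d$ whose parameters span an unknown subspace of dimension $k$. For $M>d$ the known upper and lower bounds on the regret differ by a factor of up to $\sqrt{d/k}$. We close this gap for action sets that may depend on the past: for $k\ge2$ and large horizons $T$ the minimax regret is $M\sqrt{dkT}$, up to a logarithmic factor. For arbitrary fixed action sets we prove a smaller upper bound, which reaches the dimension-free optimal rate $Mk\sqrt T$ once $M\ge d^3/k^2$. Both results are derived from a signal detection problem. Our construction also gives the lower bound conjectured by Lu, Meisami and Tewari for low rank matrix bandits, provided the action sets may depend on the past.
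\end{abstract}

\section{Introduction}

Consider $M$ linear bandit problems, or tasks, played side by side for $T$ rounds. In round $t$ the learner is shown subsets $\mathcal A_{t,1},\dots,\mathcal A_{t,M}$ of the unit ball of $\R^d$, picks $X_{t,i}\in\mathcal A_{t,i}$ for every task, and then observes
\begin{equation}\label{model}
Y_{t,i}=\langle X_{t,i},\theta_i\rangle+\epsilon_{t,i},\qquad i=1,\dots,M,
\end{equation}
where the $\epsilon_{t,i}$ are independent standard normal variables. The unknown $d\times M$ matrix $\theta=(\theta_1,\dots,\theta_M)$ has rank at most $k$, and its columns lie in the unit ball. The learner wants to keep the regret
$$\Reg=\sum_{t=1}^T\sum_{i=1}^M\Big(\max_{x\in\mathcal A_{t,i}}\langle x,\theta_i\rangle-\langle X_{t,i},\theta_i\rangle\Big)$$
small. This is the basic model for representation learning in bandit problems \cite{YHLD21,HCJLW21}. Ignoring logarithms, treating the tasks separately costs $Md\sqrt T$, whereas a learner who is told the column space of $\theta$ pays $Mk\sqrt T$.

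For general, time-varying action sets, Hu, Chen, Jin, Li and Wang \cite{HCJLW21} bounded the minimax regret between the orders
\begin{equation}\label{gap}
Mk\sqrt T+d\sqrt{kMT}\qquad\text{and}\qquad M\sqrt{dkT}+d\sqrt{kMT};
\end{equation}
see also \cite{YHLD21} for the lower bound. The two agree when $M\le d$. For $M>d$ they leave open the question that motivates the model: do sufficiently many tasks make the regret per task independent of $d$? Positive answers are known under assumptions on the action sets, such as ellipsoidal shape or random and well conditioned contexts \cite{YHLD21,YLLD22,CLPP23}. To our knowledge (\ref{gap}) has not been improved without such assumptions.

\medskip

Our first result settles the question for \textit{adaptive action sets}, which may depend on earlier actions and rewards. The answer is negative. For $k\ge2$, $M\ge d$ and $T\ge Mdk$ the minimax regret is
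$$M\sqrt{dkT}$$
up to a logarithmic factor, so it is the upper bound in (\ref{gap}) that is sharp.

Our second result shows that the answer is positive for \textit{fixed action sets}, which may be arbitrary and may differ between tasks. For these we obtain the regret
$$Mk\sqrt T+(dM)^{3/4}\sqrt{kT}+d\sqrt{kMT}$$
up to logarithms. This improves on (\ref{gap}) when $M\gg d\gg k$, and it is optimal when $M\ge d^3/k^2$.

\medskip

Both results come from one detection problem, and for the second we follow Carpentier and Nickl \cite{CN15}; see also \cite{ITV10}. They showed that a low rank signal in trace regression can be detected by a quadratic $U$-statistic once its energy exceeds the \textit{square root} of the number of coordinates. They proved optimality with a prior made of random blocks, and then used detection to decide whether adaptive confidence sets exist. We use detection to decide whether a shared subspace can be exploited. With fixed designs, a $U$-statistic locates the subspace long before any single $\theta_i$ can be estimated. With adaptive action sets, we show that a block prior can be made undetectable. The new device is one extra coordinate in each block, through which the action sets subtract the prediction that would be optimal if that block carried the signal. The rewards then become the innovations of a Kalman filter \cite{K68}, and look almost like pure noise. That adaptively chosen covariates can defeat guarantees valid for fixed designs is known from regression, see \cite{L23}.

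\smallskip

The same construction applies to a single bandit problem whose parameter is a $p\times p$ matrix of rank $r$. The known bounds there are of order $pr\sqrt T$ and $p^{3/2}\sqrt{rT}$, see \cite{LMT21} and the survey table in \cite{JZJ24}. Lu, Meisami and Tewari \cite[Section 7]{LMT21} conjectured that the larger one is correct, by analogy with sparse linear bandits \cite[Chapter 24]{LS20}. We prove this for adaptive action sets and every $r$. Their conjecture was stated for one fixed action set, and we do not decide it in that form.

\section{Main results}

\subsection{Notation}

We write $\|\cdot\|_2$ for the Euclidean norm, $B_d$ for the closed unit ball of $\R^d$, and $\|x\|_V^2=x^TVx$. The Frobenius and operator norms are $\|\cdot\|_F$ and $\|\cdot\|_{op}$. The letter $C$ denotes universal constants, and
$$L=\log(3dMT).$$
For $1\le k\le d$, let $\Theta(k)$ be the set of $d\times M$ matrices of rank at most $k$ with columns in $B_d$.

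Action sets are non-empty compact subsets of $B_d$. A \textit{rule} produces the action sets of round $t$ as a measurable function of the actions and rewards of earlier rounds. A learner may be randomised and knows $d,k,M,T$. We define
$$\mathcal R^{ad}=\inf_{\text{learners}}\ \sup_{\text{rules}}\ \sup_{\theta\in\Theta(k)}\E_\theta\Reg .$$
The quantity $\mathcal R^{fix}$ is defined in the same way, except that only action sets $\mathcal A_{t,i}=\mathcal A_i$ that do not depend on $t$ are allowed. Ties in maximisations are broken in a fixed measurable way.

\subsection{Signal detection for a shared subspace}

Suppose first that every task plays a list of actions chosen in advance, and plays it twice. After whitening, the data take the form
\begin{equation}\label{seq}
Z_i=\mu_i+g_i,\qquad Z_i'=\mu_i+g_i',\qquad i=1,\dots,M,
\end{equation}
where $\mu_i$ lies in a Euclidean space $E_i$ and the $g_i,g_i'$ are independent standard Gaussian vectors in $E_i$. Let $\mathcal S$ be a finite set of candidate subspaces. Each $S\in\mathcal S$ comes with orthogonal projections $P_i^S$ on $E_i$ of rank at most $k$, which we allow to be arbitrary. The signal energy that $S$ misses, and our statistic, are
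$$D(S)=\sum_{i=1}^M\|(I-P_i^S)\mu_i\|_2^2,\qquad U(S)=\sum_{i=1}^M\langle Z_i,P_i^SZ_i'\rangle .$$

For adaptive action sets we use the following prior. Take integers $q,N\ge1$ with $N(q+1)\le d$, and fix $N$ disjoint blocks of $q+1$ coordinates. Draw $b$ uniformly from $\{1,\dots,N\}$ and, independently, i.i.d.\ vectors $w_1,\dots,w_M\sim\mathcal N(0,\rho^2I_q/q)$. Set
\begin{equation}\label{prior}
\theta_i=(w_i,1/2)\ \text{ on block } b,\qquad \theta_i=0\ \text{ elsewhere.}
\end{equation}
Let $\PP_b$ be the law of all actions and rewards given $b$, with the $w_i$ integrated out, and let $\PP_0$ be their law when $\theta=0$. Expectation over both the prior and the data is denoted by $\E$.

\begin{theorem}\label{detect}
1) In the model (\ref{seq}), let $h>0$ satisfy $\log|\mathcal S|\le h$, and let $\hat S$ maximise $U$ over $\mathcal S$. Then
$$\E D(\hat S)\le3\min_{S\in\mathcal S}D(S)+8\sqrt{kMh}+16h .$$

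2) In the model (\ref{model}), suppose that
\begin{equation}\label{rho}
0<\rho\le\min\Big(q\sqrt{N/T},\ \frac1{50\sqrt M}\Big).
\end{equation}
There is a rule such that, for every learner and the prior (\ref{prior}),
\begin{equation}\label{tv}
\frac1N\sum_{b=1}^N\|\PP_b-\PP_0\|_{TV}\le\frac{\rho\sqrt M}{11},
\end{equation}
while for all $t$ and $i$,
\begin{equation}\label{best}
\E\langle X_{t,i},\theta_i\rangle=0,\qquad \E\max_{x\in\mathcal A_{t,i}}\langle x,\theta_i\rangle\ge\rho/7 .
\end{equation}
\end{theorem}

In Part 1) the missed energy grows like $\sqrt M$, although the tasks have $kM$ free parameters. For a net of all $k$-dimensional subspaces, $h$ is of order $dk$ up to a logarithm. The resulting term $k\sqrt{dM}$ agrees with the rates for singular subspaces in \cite{CZ18}, which concern the case where all tasks have the same isotropic design. Part 2) says that under adaptive action sets no test can reliably tell the prior from $\theta=0$, even though good actions remain available on average in every round.

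\subsection{Minimax regret under low rank constraints}

We start from the upper bound in (\ref{gap}). It is not new. We include a short proof, to make clear that it holds for all the rules we consider.

\begin{theorem}[Hu et al.\ \cite{HCJLW21}]\label{known}
For all $1\le k\le d$ and $M,T\ge1$,
$$\mathcal R^{ad}\le CL\big(M\sqrt{dkT}+d\sqrt{kMT}\big).$$
\end{theorem}

Our main theorem shows that the first term cannot be improved.

\begin{theorem}\label{main}
Let $2\le k\le d$, $M\ge1$ and $T\ge Mdk$. Then
$$\mathcal R^{ad}\ge\frac{1}{500}M\sqrt{dkT}.$$
If also $M\ge d$, then $\mathcal R^{ad}$ is therefore of order $M\sqrt{dkT}$ up to the factor $L$.
\end{theorem}

For fixed action sets, Part 1) of Theorem \ref{detect} leads to a better bound. It requires no conditioning of the action sets and no lower bound on the singular values of $\theta$.

\begin{theorem}\label{fixed}
Let $1\le k\le d$, $M\ge1$ and $T\ge d^2$. Then
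$$\mathcal R^{fix}\le CL^2\big(Mk\sqrt T+(dM)^{3/4}\sqrt{kT}+d\sqrt{kMT}\big).$$
\end{theorem}

Finally, take $M=1$ and $d=p^2$, and identify $\R^d$ with the $p\times p$ matrices. Then (\ref{model}) is the trace regression model, with actions in the Frobenius unit ball. Define $\mathcal R^{mat}$ like $\mathcal R^{ad}$, but with the supremum taken over $p\times p$ matrices $\theta$ of rank at most $r$ with $\|\theta\|_F\le1$.

\begin{theorem}\label{matrix}
For $p\ge2$, $1\le r\le p$ and all $T\ge1$,
$$\frac1{500}\min\big(T,\ p^{3/2}\sqrt{rT}\big)\le\mathcal R^{mat}\le C\min\big(T,\ Lp^{3/2}\sqrt{rT}\big).$$
\end{theorem}

The new statement here is the lower bound. An upper bound of this order is due to \cite{LMT21}.

\begin{remark}
i) If $M\ge d^3/k^2$, the bound of Theorem \ref{fixed} is $CL^2Mk\sqrt T$. This matches the known lower bound in (\ref{gap}), which holds for fixed action sets. For such $M$, $k\ge2$ and $T\ge Mdk$, adaptive action sets are thus harder than fixed ones by the factor $\sqrt{d/k}$, up to logarithms.

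\smallskip

ii) The rule behind Theorems \ref{main} and \ref{matrix} is deterministic and does not depend on $\theta$. It may be revealed to the learner, together with the list of $N\le d$ candidate subspaces. The difficulty is therefore not caused by the number of possible representations.

\smallskip

iii) Several cases remain open. Theorem \ref{main} does not cover $k=1$ or $T<Mdk$. We do not know whether the middle term of Theorem \ref{fixed} is needed when $d<M<d^3/k^2$, nor the rate for time-varying action sets that are chosen in advance. Theorem \ref{matrix} gives no new lower bound for a fixed action set, or for the product action sets of bilinear bandits \cite{JWWN19}.
\end{remark}

\section{Proofs}

\subsection{Proof of Theorem \ref{detect}, upper bound}

Stack the $\mu_i,g_i,g_i'$ into vectors $\mu,g,g'$, and let $P^S$ be the block diagonal projection with blocks $P_i^S$. Let $S_0$ minimise $D$, and put $D_0=D(S_0)$ and $A_S=P^S-P^{S_0}$. As a difference of two orthogonal projections of rank at most $kM$, this matrix satisfies $\|A_S\|_{op}\le1$ and $\|A_S\|_F^2\le2kM$. Also
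$$\|A_S\mu\|_2^2=\|(I-P^{S_0})\mu-(I-P^S)\mu\|_2^2\le2D_0+2D(S).$$
Expanding the statistic gives
$$U(S)-U(S_0)=D_0-D(S)+W(S),\qquad W(S)=\langle A_S\mu,g+g'\rangle+\langle g,A_Sg'\rangle,$$
so that $W(\hat S)\ge D(\hat S)-D_0$.

For $0<\lambda\le1/8$ we have
$$\E e^{2\lambda\langle A_S\mu,g+g'\rangle}=e^{4\lambda^2\|A_S\mu\|_2^2},\qquad
\E e^{2\lambda\langle g,A_Sg'\rangle}=\det(I-4\lambda^2A_S^2)^{-1/2}\le e^{4\lambda^2\|A_S\|_F^2}.$$
By the Cauchy--Schwarz inequality, for each $S$,
$$\E\exp\big(\lambda W(S)-4\lambda^2(D(S)+D_0+kM)\big)\le1 .$$
Summing over $\mathcal S$ and applying Jensen's inequality, we obtain
$$\E\big[\lambda W(\hat S)-4\lambda^2(D(\hat S)+D_0+kM)\big]\le h .$$
Hence $(1-4\lambda)\E D(\hat S)\le(1+4\lambda)D_0+4\lambda kM+h/\lambda$, and so
$$\E D(\hat S)\le3D_0+8\lambda kM+2h/\lambda .$$
The choice $\lambda=\min\big(1/8,\frac12\sqrt{h/(kM)}\big)$ proves Part 1).

\subsection{Proof of Theorem \ref{detect}, lower bound}

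Write $v=\rho^2/q$. By (\ref{rho}) we have $v\le qN/T$ and $M\rho^2\le1/2500$. Let $\mathcal F_t$ be generated by the learner's random seed and by all actions and rewards before round $t$.

\medskip

\textit{Step I: Construction of the action sets.} For every task $i$ and block $j$ the rule keeps a vector $m_{ij}\in\R^q$ and a positive definite matrix $\Sigma_{ij}$. Initially $m_{ij}=0$ and $\Sigma_{ij}=vI_q$. We suppress their dependence on time. For $u\in\R^q$, let $a_i(j,u)\in\R^d$ equal
$$\big(u,\,-2\langle u,m_{ij}\rangle\big)$$
on block $j$ and vanish elsewhere. In round $t$ the rule offers
$$\mathcal A_{t,i}=\{0\}\cup\big\{a_i(j,u):\ \|m_{ij}\|_2\le1/2,\ \|u\|_2\le1/2\big\}.$$
This set is compact and contained in $B_d$. A non-zero action determines $j$ and $u$, and we then say that task $i$ \textit{visits} block $j$. After a visit with reward $Y$ the rule updates
\begin{equation}\label{kalman}
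m_{ij}\leftarrow m_{ij}+\frac{\Sigma_{ij}u\,Y}{1+u^T\Sigma_{ij}u},\qquad \Sigma_{ij}^{-1}\leftarrow\Sigma_{ij}^{-1}+uu^T,
\end{equation}
and leaves the other blocks of task $i$ unchanged. In particular $\Sigma_{ij}\preceq vI_q$ at all times.

\medskip

\textit{Step II: The law of the rewards.} Under the prior (\ref{prior}),
\begin{equation}\label{mean}
\langle a_i(j,u),\theta_i\rangle=1\{j=b\}\,\langle u,w_i-m_{ib}\rangle .
\end{equation}
We claim that, given $b$ and $\mathcal F_t$, the $w_i$ are independent with laws $\mathcal N(m_{ib},\Sigma_{ib})$. This holds for $t=1$. The action sets and actions of round $t$ are $\mathcal F_t$-measurable, so they add no information. If task $i$ does not visit block $b$, its reward is pure noise. If it does, its reward is $\langle u,w_i-m_{ib}\rangle+\epsilon_{t,i}$, and Gaussian conditioning gives exactly the update (\ref{kalman}). Each reward involves only its own $w_i$, so independence is preserved and the claim follows by induction.

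Consequently, given $b$ and $\mathcal F_t$, every available action has expected reward zero. This is the first identity in (\ref{best}). Moreover, under $\PP_b$ the rewards of round $t$ are conditionally independent, with
$$Y_{t,i}\sim\mathcal N(0,1+s_{t,i,b}),\qquad s_{t,i,b}=u^T\Sigma_{ib}u\cdot1\{\text{task $i$ visits block $b$}\}\le v/4 .$$
Under $\PP_0$ they are conditionally independent standard normal variables.

\medskip

\textit{Step III: Averaging the likelihood ratios.} For $s\ge0$,
$$KL\big(\mathcal N(0,1),\mathcal N(0,1+s)\big)=\frac12\Big(\log(1+s)-\frac s{1+s}\Big)\le\frac{s^2}4 .$$
Let $n_{ib}$ be the total number of visits of task $i$ to block $b$. The rule and the learner are the same under $\PP_0$ and $\PP_b$, so the chain rule gives
$$KL(\PP_0,\PP_b)\le\frac{v^2}{64}\sum_{i=1}^M\E_0n_{ib}.$$
Since $\sum_bn_{ib}\le T$ and $v\le qN/T$,
$$\frac1N\sum_{b=1}^NKL(\PP_0,\PP_b)\le\frac{MTv^2}{64N}\le\frac{M\rho^2}{64}.$$
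The inequalities of Pinsker and Jensen now yield (\ref{tv}). Its right hand side is at most $1/550$.

\medskip

\textit{Step IV: Good actions remain available.} Fix $t$ and $i$. Markov's inequality and (\ref{tv}) give
$$\frac1N\sum_{b=1}^N\PP_b(n_{ib}>4q/v)\le\frac{Tv}{4qN}+\frac1{550}\le\frac14+\frac1{550}.$$
If $n_{ib}\le4q/v$, then $\tr\,\Sigma_{ib}^{-1}\le q/v+n_{ib}/4\le2q/v$ in every round, and hence
$$\tr\,\Sigma_{ib}\ge q^2/\tr\,\Sigma_{ib}^{-1}\ge\rho^2/2 .$$
Since $m_{ib}$ is a conditional expectation of $w_i$, we have $\E\|m_{ib}\|_2^2\le\rho^2$. Thus $\|m_{ib}\|_2>1/2$ has probability at most $4\rho^2\le1/625$. It follows that the event
$$G=\big\{\tr\,\Sigma_{ib}\ge\rho^2/2,\ \|m_{ib}\|_2\le1/2\ \text{ in round } t\big\},$$
which is determined by $b$ and $\mathcal F_t$, has probability at least $0.74$.

The best mean reward in $\mathcal A_{t,i}$ is always non-negative, and on $G$ it equals $\|w_i-m_{ib}\|_2/2$ by (\ref{mean}). A centred Gaussian vector $\xi$ satisfies $\E\|\xi\|_2^4\le3(\E\|\xi\|_2^2)^2$, so H\"older's inequality gives $\E\|\xi\|_2\ge(\E\|\xi\|_2^2/3)^{1/2}$. Applying this conditionally on $b$ and $\mathcal F_t$, we conclude that
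$$\E\max_{x\in\mathcal A_{t,i}}\langle x,\theta_i\rangle\ge0.74\cdot\frac{\rho}{2\sqrt6}\ge\frac\rho7 .$$
This completes the proof of Theorem \ref{detect}.

\subsection{Proof of Theorem \ref{main} and of the lower bound in Theorem \ref{matrix}}

Take the rule just constructed, any $\rho$ satisfying (\ref{rho}), and any learner. Let $r_{t,i}$ be the regret of task $i$ in round $t$. By (\ref{best}) we have $\E r_{t,i}\ge\rho/7$. By (\ref{mean}) we have $0\le r_{t,i}\le\|w_i-m_{ib}\|_2$, so $\E r_{t,i}^2\le\rho^2$.

The prior is unbounded, so we restrict it to the event $\Omega=\{\max_i\|w_i\|_2\le1/2\}$. Its complement has probability at most $4M\rho^2\le1/625$. By the Cauchy--Schwarz inequality,
$$\E[\Reg\,1_\Omega]\ge MT\Big(\frac\rho7-\frac\rho{25}\Big)\ge\frac{MT\rho}{10}.$$
Hence there is a parameter $\theta$, with columns in $B_d$ that are all supported on a single block, such that
\begin{equation}\label{block}
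\E_\theta\Reg\ge MT\rho/10 .
\end{equation}

For Theorem \ref{main}, choose $q=k-1$ and $N=\lfloor d/k\rfloor$. Then $\theta\in\Theta(k)$, and $q^2N\ge dk/8$. Since $T\ge Mdk$, the value $\rho=\sqrt{dk/T}/50$ satisfies (\ref{rho}), and (\ref{block}) is the required bound. The last assertion of the theorem follows from Theorem \ref{known}, because $d\sqrt{kMT}\le M\sqrt{dkT}$ when $M\ge d$.

For Theorem \ref{matrix}, let each block consist of $r$ complete rows of a $p\times p$ matrix, so that $q=rp-1$ and $N=\lfloor p/r\rfloor$. A matrix supported on one block has rank at most $r$, and $q^2N\ge rp^3/8$. The value $\rho=\min\big(1,\sqrt{rp^3/T}\big)/50$ satisfies (\ref{rho}) with $M=1$, and (\ref{block}) again gives the result.

\subsection{Proof of Theorem \ref{fixed}}

Put
$$K=120L^2\big(k^2+kd^{3/2}M^{-1/2}+kd^2M^{-1}\big).$$
It suffices to prove that $\E_\theta\Reg\le CLM\sqrt{KT}$. We may assume $K\le T$, since $\Reg\le2MT$ always holds.

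Steps I--III establish the following estimation bound. Let $A_1,\dots,A_M$ be non-empty compact subsets of $B_d$, and let $\max(2d,K)\le n\le T$. In $3n$ rounds, during which task $i$ plays only points of $A_i$, the learner can compute linear functions $\hat f_i$ such that
\begin{equation}\label{est}
\frac1M\sum_{i=1}^M\E_\theta e_i^2\le\frac Kn,\qquad\text{where } e_i=\max_{x\in A_i}|\hat f_i(x)-\langle x,\theta_i\rangle| .
\end{equation}

\medskip

\textit{Step I: A first design.} Let $E_i$ be the span of $A_i$ and $d_i$ its dimension. If $d_i=0$ there is nothing to estimate. Otherwise choose $x_1,\dots,x_n\in A_i$, repetitions allowed, to maximise the determinant of $V_i=\sum_sx_sx_s^T$ on $E_i$. Put
$$z(x)=V_i^{-1/2}x\quad(x\in E_i),\qquad \mu_i=V_i^{1/2}\theta_i\in E_i .$$
Then $\langle x,\theta_i\rangle=\langle z(x),\mu_i\rangle$ and $\|\mu_i\|_2^2\le n$.

We use the classical exchange argument \cite{F72}. Replacing $x_s$ by $x\in A_i$ multiplies the determinant by
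$$(1+\|z(x)\|_2^2)(1-\|z(x_s)\|_2^2)+\langle z(x),z(x_s)\rangle^2,$$
and this factor is at most one. Sum over $s$ and use $\sum_sz(x_s)z(x_s)^T=I$ on $E_i$. This gives $\|z(x)\|_2^2(n-d_i+1)\le d_i$, and so
\begin{equation}\label{lev}
\max_{x\in A_i}\|z(x)\|_2^2\le2d/n .
\end{equation}
Each task plays its list twice. Forming $\sum_sz(x_s)Y_s$ from each of the two passes produces observations of the form (\ref{seq}).

\medskip

\textit{Step II: Choosing the subspace.} Let $\delta=1/(MT)$. Take a $\delta$-net, in operator norm, of the $d\times k$ matrices of operator norm at most one, with at most $(3/\delta)^{dk}$ elements. Let $\mathcal S$ be the set of their column spaces, so that we may take $h=dkL$. Let $P_i^S$ be the orthogonal projection onto $V_i^{1/2}S\subset E_i$.

Since $\theta\in\Theta(k)$, some $S\in\mathcal S$ is within distance $\delta$ of every $\theta_i$. For this $S$ we have $D(S)\le Mn\delta^2\le1$. Part 1) of Theorem \ref{detect} therefore gives
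\begin{equation}\label{miss}
\E_\theta D(\hat S)\le8k\sqrt{dML}+19dkL .
\end{equation}

\medskip

\textit{Step III: A second design.} Least squares inside $\hat S$ could amplify the missed signal by a factor $\sqrt k$, as in \cite{LSW20}. We avoid this loss by keeping the directions outside $\hat S$ and penalising them. Condition on the first $2n$ rounds, fix $i$, and write $P=P_i^{\hat S}$. Define
$$\phi(x)=\sqrt n\,Pz(x)+\sqrt{k/d}\,(I-P)z(x),\qquad \beta=n^{-1/2}P\mu_i+\sqrt{d/k}\,(I-P)\mu_i .$$
Then $\langle\phi(x),\beta\rangle=\langle x,\theta_i\rangle$ and
$$\|\beta\|_2^2\le1+(d/k)\|(I-P)\mu_i\|_2^2 .$$
By (\ref{lev}), every $x\in A_i$ satisfies $\|P\phi(x)\|_2^2\le2d$ and $\|(I-P)\phi(x)\|_2^2\le2k/n$.

Let $W_0=I$. For $s=1,\dots,n$, play a point $x_s'\in A_i$ that maximises $\|\phi(x)\|_{W_{s-1}^{-1}}$, and set $W_s=W_{s-1}+\phi(x_s')\phi(x_s')^T$. The determinant of a positive definite matrix is at most the product of the determinants of its two diagonal blocks. Splitting along $P$ and $I-P$ gives
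$$\log\det W_n\le k\log(1+2dn)+2k\le\Gamma,\qquad\text{where }\Gamma=3kL\le n .$$
Let $\ell=\max_{x\in A_i}\|\phi(x)\|^2_{W_n^{-1}}$. By the greedy choice, each step multiplies the determinant by at least $1+\ell$. Hence $\ell\le e^{\Gamma/n}-1\le2\Gamma/n$.

With the rewards $Y_s'$ of these rounds, put $\hat\beta=W_n^{-1}\sum_s\phi(x_s')Y_s'$ and $\hat f_i(x)=\langle\phi(x),\hat\beta\rangle$. Then $W_n(\hat\beta-\beta)$ is Gaussian with mean $-\beta$ and covariance $W_n-I$. Using $1-1/y\le\log y$, the conditional expectation of $\|\hat\beta-\beta\|^2_{W_n}$ is
$$\|\beta\|^2_{W_n^{-1}}+\tr(I-W_n^{-1})\le\|\beta\|_2^2+\Gamma .$$
Since $e_i^2\le\ell\|\hat\beta-\beta\|^2_{W_n}$, averaging over $i$ and inserting (\ref{miss}) gives
$$\frac1M\sum_{i=1}^M\E_\theta e_i^2\le\frac{2\Gamma}n\Big(1+\Gamma+\frac d{kM}\E_\theta D(\hat S)\Big)\le\frac Kn,$$
which is (\ref{est}).

\medskip

\textit{Step IV: Elimination.} We use phased elimination \cite[Chapter 22]{LS20}. The bound (\ref{est}) holds only on average over the tasks, so some tasks will lose their best action. We make the early phases longer than usual to keep this loss small. Let
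$$\eta=\sqrt{K/T},\qquad\varepsilon_j=2^{-j},\qquad n_j=\max\big(2d,\lceil2^j\sqrt{KT}\rceil\big),$$
and note that $n_j\ge K$. Start from $A_i^1=\mathcal A_i$. In phase $j\ge1$, run Steps I--III on the sets $A_i^j$ with $n=n_j$. Call the resulting errors $e_{i,j}$, and set
$$A_i^{j+1}=\Big\{x\in A_i^j:\ \hat f_i(x)\ge\max_{A_i^j}\hat f_i-\varepsilon_j\Big\}.$$
If fewer than $3n_j$ rounds remain at the start of phase $j$, play arbitrary points of $A_i^j$ until the end. The phase lengths are deterministic, and the number of phases is $J\le1+\log_2\sqrt T\le CL$. Applying (\ref{est}) conditionally on the past, we have for every completed phase
\begin{equation}\label{phase}
\frac1M\sum_{i=1}^M\E_\theta e_{i,j}^2\le\eta\varepsilon_j .
\end{equation}

Let $\nu_{i,j}=\max_{x\in A_i^j}\langle x,\theta_i\rangle$. If $2e_{i,j}\le\varepsilon_j$, a maximiser of the true reward survives phase $j$. In all cases a maximiser of $\hat f_i$ survives, and its true reward is at least $\nu_{i,j}-2e_{i,j}$. Therefore
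$$\nu_{i,j}-\nu_{i,j+1}\le2e_{i,j}1\{2e_{i,j}>\varepsilon_j\}\le4e_{i,j}^2/\varepsilon_j .$$
Moreover, every $x\in A_i^{j+1}$ satisfies
$$\nu_{i,j}-\langle x,\theta_i\rangle\le\varepsilon_j+2e_{i,j}\le2\varepsilon_j+4e_{i,j}^2/\varepsilon_j .$$
Adding these inequalities, the regret of any $x\in A_i^{j+1}$ is at most $2\varepsilon_j+4\sum_{l\le j}e_{i,l}^2/\varepsilon_l$. By (\ref{phase}), the expected regret of one round of phase $j$, averaged over the tasks, is thus at most $2\varepsilon_{j-1}+4J\eta$. This also holds for $j=1$, where $2\varepsilon_0=2$. Since $n_j\le2d+2^{j+1}\sqrt{KT}$,
$$\frac1M\E_\theta\Reg\le\sum_{j=1}^J6n_j\varepsilon_{j-1}+4J\eta T\le24d+28J\sqrt{KT}.$$
As $d\le\sqrt T$ and $K\ge1$, the theorem follows.

\subsection{Proof of Theorem \ref{known} and of the upper bound in Theorem \ref{matrix}}

This is the standard optimism argument \cite{APS11,RV13,HCJLW21}. Let $\delta=1/(MT)$. Suppose the parameter set contains a $\delta$-net $\mathcal G$ for the norm $\max_i\|\theta_i\|_2$, with $\log|\mathcal G|\le H$. Let $\vartheta^*\in\mathcal G$ be within $\delta$ of $\theta$, put $u=H+\log(2MT)$, and define
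$$Q_t(\vartheta)=\sum_{s<t}\sum_i(Y_{s,i}-\langle X_{s,i},\vartheta_i\rangle)^2,\qquad
\Delta_t(\vartheta)=\sum_{s<t}\sum_i\langle X_{s,i},\vartheta_i-\theta_i\rangle^2 .$$
Under any rule, the two processes
$$\exp\Big(\pm\frac12\sum_{s<t}\sum_i\langle X_{s,i},\vartheta_i-\theta_i\rangle\epsilon_{s,i}-\frac18\Delta_t(\vartheta)\Big)$$
are martingales with mean one. By the maximal inequality, outside an event of probability $1/(MT)$,
$$\tfrac12\Delta_t(\vartheta)-4u\le Q_t(\vartheta)-Q_t(\theta)\le\tfrac32\Delta_t(\vartheta)+4u\qquad\text{for all } t \text{ and } \vartheta\in\mathcal G .$$
The exceptional event contributes at most $2$ to the expected regret, and we work on its complement.

Let $\mathcal C_t=\{\vartheta\in\mathcal G:Q_t(\vartheta)\le\min_{\mathcal G}Q_t+8u+2\}$. Since $\Delta_t(\vartheta^*)\le1$, this set contains $\vartheta^*$, and all its elements satisfy $\Delta_t(\vartheta)\le32u+7$. With $V_{t,i}=I+\sum_{s<t}X_{s,i}X_{s,i}^T$, we get
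$$\sum_i\|\vartheta_i-\theta_i\|^2_{V_{t,i}}\le\gamma:=32u+7+4M\qquad\text{for all }\vartheta\in\mathcal C_t .$$
The learner maximises $\sum_i\langle x_i,\vartheta_i\rangle$ jointly over $x_i\in\mathcal A_{t,i}$ and $\vartheta\in\mathcal C_t$, and plays the maximising actions. By the Cauchy--Schwarz inequality, its regret in round $t$ is at most
$$M\delta+\Big(\gamma\sum_i\|X_{t,i}\|^2_{V_{t,i}^{-1}}\Big)^{1/2}.$$
For any sequence in $B_d$ one has $\sum_{t\le T}\|X_{t,i}\|^2_{V_{t,i}^{-1}}\le2d\log(1+T)$, see \cite[Lemma 11]{APS11}. Summing over $t$ therefore gives
$$\E_\theta\Reg\le3+\sqrt{2\gamma dMT\log(1+T)} .$$

It remains to bound $H$. For $\Theta(k)$, write $\theta_i=Bw_i$ with a $d\times k$ matrix $B$, $\|B\|_{op}\le1$, and $w_i\in B_k$. Products of $\delta/4$-nets for the factors cover $\Theta(k)$ to within $\delta/2$, and moving the centres into $\Theta(k)$ gives a $\delta$-net with $H\le k(d+M)\log(12/\delta)$. This proves Theorem \ref{known}. For $p\times p$ matrices of rank at most $r$, write $\theta=BW^T$ with $p\times r$ factors, $\|B\|_{op}\le1$ and $\|W\|_F\le1$. The same argument gives $H\le2rp\log(12/\delta)$. With $M=1$ and $d=p^2$, together with the trivial bound $\Reg\le2T$, this completes the proof of Theorem \ref{matrix}.

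\end{document}
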